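# Permanent Heat Currents Between Identical Deterministic Thermostats: Invariant Tori and the Zeroth Law of Thermodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have led to the conclusion that the Hoover-Holian, Ju-Bulgac, and Martyna-Klein-Tuckerman oscillators stay ergodic when joined by a spring, and so obey the Zeroth Law. We prove that none of the three does so in general. Two identical baths at the same temperature can exchange heat forever, at a nonzero mean rate, for a set of initial conditions with positive Gibbs probability. With the usual unit masses and unit spring this happens for all three thermostats at every sufficiently low temperature. For the first two the probability tends to one, and the Hoover-Holian current has a Gaussian limit law. For the third it also happens at every temperature, including $T=1$, if the spring is stiff enough. The current is carried by four-dimensional invariant tori, and it makes the Green-Kubo integral diverge.

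## I. Thermostated Oscillators, Singly and in Pairs

Nosé [1] and Hoover [2] showed that one time-reversible friction variable can make Gibbs' canonical distribution stationary. Their dynamics does not sample that distribution for a harmonic oscillator. The thermostats of Hoover and Holian [3], Ju and Bulgac [4], and Martyna, Klein, and Tuckerman [5] use two control variables to improve the sampling.

Hoover, Sprott, and Patra [6] studied these three models singly and in pairs. From Lyapunov spectra at unit temperature and unit spring constant they concluded that the pairs are ergodic and that all three baths obey the Zeroth Law. Later proposals for ergodic thermostats [7] also rest on numerical evidence.

The closest rigorous results concern one thermostat variable. Legoll, Luskin, and Moeckel [8] combined averaging with KAM theory to prove that the weakly coupled Nosé-Hoover oscillator is not ergodic. For the two-variable chain they gave numerical evidence. Butler [9] extended the proofs to other single thermostats and to integrable systems with several degrees of freedom. We know of no earlier theorem on the coupled pairs of Ref. [6].

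Those pairs obey
$$
\dot q_i=p_i,\qquad \dot p_i=-q_i+\kappa(q_{3-i}-q_i)-f_i\qquad(i=1,2),
$$
where each oscillator has its own thermostat:
$$
f=\zeta^np+\xi p^3,\quad \dot\zeta=p^2-T,\quad \dot\xi=p^4-3Tp^2\qquad[\text{HH}:n=1;\ \ \text{JB}:n=3],
$$
$$
f=\zeta p,\quad \dot\zeta=p^2-T-\xi\zeta,\quad \dot\xi=\zeta^2-T\qquad[\text{MKT}:n=1].
$$
We take both thermostats of the same type and at the same $T$. The continuity equation then gives the stationary Gibbs density $\propto e^{-\mathcal H/T}$, with
$$
\mathcal H=\frac\kappa2(q_1-q_2)^2+\sum_i\left[\frac{q_i^2+p_i^2+\xi_i^2}{2}+\frac{\zeta_i^{n+1}}{n+1}\right].
$$
Almost every orbit exists for all time, because $\mathcal H$ is proper and $\dot{\mathcal H}$ is integrable.

The spring delivers power $j=\kappa(q_2-q_1)p_1$ to the first oscillator. An overbar denotes a long-time average, and $J=\overline j$ is the heat current. Baths that obey the Zeroth Law have $J=0$ almost surely. Below, a *torus* is an invariant $C^1$ four-torus carrying quasiperiodic motion with four rationally independent frequencies.

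**Theorem.** *In (a) and (b) fix $\kappa>0$ with $\sqrt{1+2\kappa}$ irrational, for example $\kappa=1$. In (b) and (c) fix any open interval $\mathcal U\subset(4/5,7/5)$.*

*(a) For HH+HH and JB+JB, the Gibbs probability of lying on a torus with $J\ne0$ tends to one as $T\to0$. For HH, $J/T^{3/2}$ converges in distribution to a Gaussian of mean $0$ and variance $1/2$. For JB, $J/T^{7/4}$ converges in distribution to a law with no atom at zero.*

*(b) For MKT+MKT and every sufficiently small $T$, there is a set of positive Gibbs probability filled by tori on which $J/T^{3/2}$, $\overline{p_1^2}/T$, and $\overline{p_2^2}/T$ all lie in $\mathcal U$.*

*(c) For MKT+MKT and any fixed $T>0$, the conclusion of (b) holds for every sufficiently large $\kappa$.*

*In each case all Lyapunov exponents vanish almost everywhere on these tori.*

The Gibbs average of $j$ is zero, so none of these systems is ergodic. The mean ergodic theorem also gives, as in Mazur's argument [10],
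$$
\lim_{t\to\infty}\frac1t\int_0^t\langle j(0)j(t')\rangle_{\rm Gibbs}\,dt'=\langle J^2\rangle_{\rm Gibbs}>0 .
$$
The Green-Kubo integral therefore diverges.

The proof has three parts. Section II identifies a reversal symmetry that leaves the heat current unchanged. Section III shows how that symmetry turns averaged motions into exact tori. Sections IV-VII find the averaged motions and check their frequencies.

## II. Scaled Variables and Mirror Time Reversal

Divide $q,p,\xi$ by $\sqrt T$ and $\zeta$ by $T^{1/(n+1)}$. The Gibbs density becomes independent of $T$. With $\varepsilon=T^{n/(n+1)}$ and $\delta=T^{3/2}$ the thermostats are
$$
f=\varepsilon\zeta^np+\delta\xi p^3,\quad \dot\zeta=\varepsilon(p^2-1),\quad \dot\xi=\delta(p^4-3p^2)\qquad[\text{HH, JB}],
$$
$$
f=\varepsilon\zeta p,\quad \dot\zeta=\varepsilon(p^2-1-\xi\zeta),\quad \dot\xi=\varepsilon(\zeta^2-1)\qquad[\text{MKT}].
$$
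Here $\delta=\varepsilon^3$ for HH and $\delta=\varepsilon^2$ for JB. On a bounded orbit, the energy balance of the first oscillator gives
$$
J=T\,\overline{f_1p_1}. \tag{1}
$$

The normal modes $Q_\pm=(q_1\pm q_2)/\sqrt2$, $P_\pm=(p_1\pm p_2)/\sqrt2$ have frequencies $\omega_+=1$ and $\omega_-=\omega=\sqrt{1+2\kappa}$. Write
$$
P_\pm+i\omega_\pm Q_\pm=\sqrt{2E_\pm}\,e^{i\theta_\pm},\qquad E_\pm=u(1\pm r),\qquad \zeta_{1,2}=\sigma\pm a,\qquad \xi_{1,2}=y\pm b .
$$

Ordinary time reversal changes the signs of $p,\zeta,\xi$, and therefore of $J$. We combine it with the exchange of the two oscillators:
$$
R:\ (q_i,p_i,\zeta_i,\xi_i)\mapsto(q_{3-i},-p_{3-i},-\zeta_{3-i},-\xi_{3-i}).
$$
This is the parity-time reversal familiar from oscillators with balanced gain and loss [11]. It reverses the flow, fixes $u,r,a,b$, and changes the signs of $\sigma$ and $y$. After a shift of the origin of $\theta_+$ by $\pi/2$, it also changes the signs of both angles.

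The friction difference $a$ is even under $R$. An $R$-symmetric torus can therefore have one bath absorbing heat while the other supplies it.

## III. From Averaged Motion to Invariant Tori

The methods of this section are those of classical averaging and reversible KAM theory [12], with a nondegeneracy condition of Rüssmann's type [13]. Our frequencies have different orders of magnitude, so we prove a version whose smallness conditions are explicit powers. Angle brackets denote means over angles.

**Lemma 1.** *Let $\dot\varphi=\nu(z)+O(h)$, $\dot z=O(h)$ be analytic in the angles $\varphi$, the variables $z$, and a small parameter $h$. Let it be reversed by $(\varphi,z)\mapsto(-\varphi,Rz)$, with $R$ a linear involution. Suppose that either*

*(i) there is one angle and $\nu\ne0$, or*

*(ii) each Taylor coefficient in $h$ is a trigonometric polynomial, and $\nu(z_*)$ has rationally independent components.*

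*Then for every $M$ an analytic substitution $\mathrm{id}+O(h)$, respecting the reversal, makes the equations independent of $\varphi$ up to $O(h^M)$. It is defined over any given compact set of $z$ in case (i) or when $\nu$ is constant, and near $z_*$ otherwise. The same holds with two small parameters.*

*Proof.* At each order one solves an equation $\nu\cdot\partial_\varphi U=X-\langle X\rangle$, first for the $z$ components and then for the angles. In case (ii) only finitely many divisors occur. The zero-mean solution is unique, so it inherits the symmetries of the equations. ∎

If the perturbation is $hX_1+h^2X_2+\cdots$, the averaged first-order term is $\langle X_1\rangle$. For a component with constant frequency the second-order term is
$$
\langle X_2+DX_1\cdot U_1\rangle. \tag{2}
$$

We apply the lemma repeatedly to the truncated equations, each time in a slower time $\mu t$. An angle $\psi$ that has already been averaged appears on no right-hand side. It is carried along by counting $h\mu\psi$ among the $z$. Each term of $\dot\psi$ is then replaced by its mean, with a correction smaller by a factor $O(h)$. The angle $\psi$ is shifted by an $O(1/\mu)$ function of the other variables, which is a shear with unit Jacobian.

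We always have $\mu\ge h^3$. In the final variables the discarded remainders are therefore holomorphic in a complex neighborhood of width $h^4$, and still of arbitrarily high order in $h$.

**Lemma 2.** *Fix a closed ball $B\subset\mathbb R^4$ and $\ell\ge1$. There is $N=N(\ell)$ such that the following holds for all small $\eta$. Let*
$$
\dot\varphi=\Omega(I)+F(\varphi,I),\qquad \dot I=Z(\varphi,I)
$$
*be real for real arguments and holomorphic within distance $\eta$ of $\mathbb T^4\times B$. Assume that $F$ is even and $Z$ is odd in $\varphi$, that $|\Omega|\le1/\eta$ and $|F|,|Z|\le\eta^N$, and that*
$$
\max_{|\alpha|\le\ell}|\partial_I^\alpha(k\cdot\Omega)|\ge\eta|k|\qquad(I\in B,\ k\in\mathbb Z^4). \tag{3}
$$
*Then there are a closed set $B_\infty\subset B$ with $|B\setminus B_\infty|\le\eta$ and a diffeomorphism $\Psi$ with $\|\Psi-\mathrm{id}\|_{C^1}\le\eta$, such that $\Psi(\mathbb T^4\times\{I\})$ is a torus for each $I\in B_\infty$. The Lyapunov exponents vanish almost everywhere on these tori.*

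*Proof.* Put $\eta_j=\eta^{(3/2)^j}$. We choose exponents $N_1,N_2,N_3,N$ in that order, depending only on $\ell$. At step $j$ we have a closed set $B_j$, with $B_0=B$, and a field $(\Omega_j+F_j,Z_j)$ with the same parities. It satisfies $|\Omega_j|\le2/\eta$ and $|F_j|,|Z_j|\le\eta_j^N$ on
$$
D_j=\{\,|\mathrm{Im}\,\varphi|<\eta_j,\ \ \mathrm{dist}(I,B_j)<\eta_j^{N_2}\,\}.
$$

Let $B_{j+1}$ consist of the $I\in B_j$ for which
$$
|k\cdot\Omega_j(I)|\ge\eta_j^{N_1}\qquad(0<|k|\le\eta_j^{-2}).
$$
Take $N_2=2N_1+8$. By Cauchy's estimate, half of this lower bound persists within complex distance $4\eta_{j+1}^{N_2}$ of $B_{j+1}$.

Let a star denote Fourier truncation at order $\eta_j^{-2}$. For $|\mathrm{Im}\,\varphi|<\eta_j/2$ the omitted tails are smaller than any fixed power of $\eta_j$. Since $Z_j$ is odd it has zero mean, so we can solve
$$
\Omega_j\cdot\partial_\varphi V=Z_j^*,\qquad \Omega_j\cdot\partial_\varphi U=F_j^*-\langle F_j\rangle+(\partial_I\Omega_j)V
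$$
with $U$ odd, $V$ even, and zero means. For large $N_3$, Cauchy's estimates bound $U$, $V$, and their first derivatives by $\eta_j^{N-N_3}$ on a slightly smaller domain.

Set $\Psi_j=\mathrm{id}+(U,V)$ and $\Omega_{j+1}=\Omega_j+\langle F_j\rangle$. For large $N$ the map $\Psi_j$ takes $D_{j+1}$ into $D_j$ and preserves the parities. It cancels the terms linear in the perturbation, apart from the tails. What remains is at most $\eta_j^{2N-3N_3}\le\eta_{j+1}^N$. This closes the induction.

To pass to the limit, multiply $U$, $V$, and $\langle F_j\rangle$ by a smooth cutoff in $I$. Take it equal to one within distance $\eta_{j+1}^{N_2}$ of $B_{j+1}$ and zero beyond twice that distance. Then $\Psi_j-\mathrm{id}$ and $\Omega_{j+1}-\Omega_j$ are globally defined. Their $C^{\ell+1}$ norms are at most $\eta_j^{N-N_3}$ if $N_3$ was chosen large enough.

It follows that $\Psi_0\circ\cdots\circ\Psi_j\to\Psi$ in $C^1$ and $\Omega_j\to\Omega_\infty$ in $C^{\ell+1}$. Each $\Omega_j$ satisfies (3) with $\eta/2$ in place of $\eta$. Over $B_\infty=\bigcap B_j$, the map $\Psi$ conjugates the flow to $(\varphi+t\Omega_\infty(I),I)$, and $\Omega_\infty$ is nonresonant. Differentiating this identity at density points of $B_\infty$ shows that tangent vectors grow at most linearly.

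It remains to estimate the measure. In this paragraph $C$ denotes constants depending only on $\ell$. Cover $B$ by $O(\eta^{-C})$ cubes so small that, on each, some directional derivative of $k\cdot\Omega_j$ of order at most $\ell$ stays above a constant times $\eta|k|$ in modulus. We use Pyartli's estimate [13]: if $|\phi^{(i)}|\ge c$ on an interval, with $i\ge1$, then $\{|\phi|<t\}$ has length $O((t/c)^{1/i})$. It shows that each $k$ removes measure $O(\eta^{-C}\eta_j^{N_1/\ell})$ at step $j$. There are $O(\eta_j^{-8})$ vectors $k$. For large $N_1$ the loss at step $j$ is at most $\eta_j^2$, and $\sum\eta_j^2\le\eta$. ∎

**Criterion.** *Suppose that averaging to arbitrarily high order gives four angles and four $R$-even variables $I$ near a point $I_*$. Suppose also that $\Omega_1\to1$ and*
$$
\Omega_j/\Omega_1=c_j+\mu_j\,[\,w_j(I)+o(1)\,]\qquad(j=2,3,4), \tag{4}
$$
*with limits taken on a fixed complex neighborhood of $I_*$. Here $c_j$ and $\mu_j$ are independent of $I$, the $c_j$ are bounded, and $h^4\le\mu_j\le1$. If the analytic functions $1,w_2,w_3,w_4$ are linearly independent, then tori fill all but a fraction $o(1)$ of $\mathbb T^4\times B$, for some ball $B$ about $I_*$.*

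*Proof.* The averaged $\dot I$ is odd in the angles and independent of them, so it vanishes. By analyticity there is an $\ell$ such that the derivatives of $(w_2,w_3,w_4)$ of orders $1,\dots,\ell$ span $\mathbb R^3$ at $I_*$, and hence on a small ball.

If $|k_1|$ exceeds a large multiple of $|(k_2,k_3,k_4)|$, then $|k\cdot\Omega/\Omega_1|\ge c|k|$. Otherwise one of those derivatives of $k\cdot\Omega/\Omega_1$ is at least $ch^4|k|$ in modulus. Leibniz' rule gives (3) with $\eta=h^5$. Average until the remainder is below $\eta^N$ and apply Lemma 2. ∎

Shears preserve the uniform measure on the angles, and the other corrections tend to zero. The time average of a continuous function on one of these tori therefore differs by $o(1)$ from its iterated mean over the leading-order motions.

## IV. Averaging Over the Two Normal Modes

Let $\omega$ be irrational, and treat $\lambda=\delta/\varepsilon$ for now as an independent parameter. Put
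$$
g=\tfrac12(\zeta_1^n+\zeta_2^n),\qquad g_-=\tfrac12(\zeta_1^n-\zeta_2^n).
$$
The thermostat forces on the modes are
$$
F_\pm=-\varepsilon(gP_\pm+g_-P_\mp)-\delta(\xi_1p_1^3\pm\xi_2p_2^3)/\sqrt2,
$$
with the last term absent for MKT. They give $\dot E_\pm=P_\pm F_\pm$ and $\dot\theta_\pm=\omega_\pm-F_\pm\sin\theta_\pm/\sqrt{2E_\pm}$.

The required means are $\langle P_\pm^2\rangle=E_\pm$ and $\langle P_\pm^4\rangle=\frac32E_\pm^2$. Hence
$$
\langle p_i^2\rangle=u,\qquad \langle p_i^4\rangle=\beta u^2,\qquad \beta(r)=\tfrac14(9-3r^2).
$$
For HH and JB the mean of $\dot E_\pm$ is $-E_\pm[\varepsilon g+\delta y(3u-\frac34E_\pm)]$. To first order, Lemma 1 gives
$$
\begin{aligned}
\dot u&=-\varepsilon gu-\delta\beta yu^2, & \dot\sigma&=\varepsilon(u-1), & \dot a&=0,\\
\dot r&=\tfrac34\delta yur(1-r^2), & \dot y&=\delta(\beta u^2-3u), & \dot b&=0
\end{aligned}
\qquad[\text{HH, JB}], \tag{5}
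$$
$$
\dot u=-\varepsilon\sigma u,\quad \dot r=0,\quad \dot\zeta_i=\varepsilon(u-1-\xi_i\zeta_i),\quad \dot\xi_i=\varepsilon(\zeta_i^2-1)\qquad[\text{MKT}]. \tag{6}
$$

The first-order frequency shifts have zero mean. Thus $\dot\theta_\pm=\omega_\pm+\varepsilon^2[\Delta_\pm+O(\varepsilon,\lambda)]$, with $\Delta_\pm$ given by (2). The first-order term in $\dot\theta_\pm$, at $\lambda=0$, is
$$
g\sin\theta_\pm\cos\theta_\pm+g_-\sqrt{E_\mp/E_\pm}\,\sin\theta_\pm\cos\theta_\mp .
$$

There are two contributions to (2). The oscillations of $E_\pm$ and $\theta_\pm$ act as they would with the $\zeta_i$ frozen. Since $r$ is then constant to first order, their contribution can be read from the imaginary parts of the roots of
$$
(\Lambda^2+\varepsilon g\Lambda+1)(\Lambda^2+\varepsilon g\Lambda+\omega^2)=\varepsilon^2g_-^2\Lambda^2 .
$$
The second contribution comes from the oscillations of $\sigma$ and $a$. These are $\varepsilon$ times
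$$
\sum_\pm\frac{E_\pm\sin2\theta_\pm}{4\omega_\pm}
\qquad\text{and}\qquad
\sqrt{E_+E_-}\left[\frac{\sin(\theta_++\theta_-)}{1+\omega}+\frac{\sin(\theta_+-\theta_-)}{1-\omega}\right].
$$
Let $\gamma=\partial_\sigma g=\partial_ag_-=\frac n2(\zeta_1^{n-1}+\zeta_2^{n-1})$. Adding the two contributions gives
$$
\frac{\Delta_\pm}{\omega_\pm}=-\frac{g^2}{8\omega_\pm^2}\pm\frac{g_-^2}{2(\omega^2-1)}+\gamma\left[\frac{E_\pm}{16\omega_\pm^2}\mp\frac{E_\mp}{2(\omega^2-1)}\right].
$$
The ratio of the mode frequencies is therefore $\omega-\varepsilon^2\omega[\rho+o(1)]$, where
$$
\rho=\Delta_+-\frac{\Delta_-}{\omega}=\frac{1+\omega^{-2}}{16}\,\gamma u r+(\text{terms independent of }r). \tag{7}
$$

## V. Hoover-Holian and Ju-Bulgac Pairs

### The second average

Put $x=\ln u$. In the time $\varepsilon t$ the leading part of (5) is $x'=-g$, $\sigma'=e^x-1$. It conserves
$$
G=e^x-x-1+\int_0^\sigma g\,d\sigma,
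$$
which generalizes the integral found in Ref. [8]. At fixed $a$, this is a proper convex function of $(x,\sigma)$ whose only critical point is the origin. Each curve $G>0$ is a periodic orbit. Let $\mathcal A(G,a)$ be the enclosed area, $\tau=\partial_G\mathcal A$ the period, and $\nu=2\pi/\tau$.

The equation for $\sigma$ gives $\langle u\rangle=1$. For the variance $v=\langle(u-1)^2\rangle$, Green's theorem gives
$$
\tau v=\oint(e^x-1)\,d\sigma=\iint e^x\,dx\,d\sigma=\mathcal A .
$$
The last step uses $\iint(e^x-1)\,dx\,d\sigma=\oint G\,d\sigma=0$.

Since $G$ is convex, the Brunn-Minkowski inequality makes $\sqrt{\mathcal A}$ concave in $G$. Therefore
$$
\partial_Gv=1-\mathcal A\,\partial_G^2\mathcal A/\tau^2\ge\tfrac12,\qquad v\to0\ \text{ as }G\to0. \tag{8}
$$
Also $\tau\to\infty$ as $G\to\infty$, because $\sigma$ descends from its maximum to its minimum at speed less than one.

Measure the phase of this oscillation from $\sigma=0$, so that $R$ changes its sign. Average over the phase by Lemma 1, with small parameters $\varepsilon$ and $\lambda$.

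At $\lambda=0$ the variables $y$ and $b$ are constant and enter no other equation. Both averaging substitutions preserve this property. The averaged rates of $r,G,a$ at $\lambda=0$ are thus independent of $y$. Reversibility makes them odd in $y$, so they vanish to all orders in $\varepsilon$.

The whole remaining motion consequently has a factor $\varepsilon\lambda=\delta$. In the time $\delta t$, up to $O(\varepsilon,\lambda)$, it is
$$
r'=\tfrac34yr(1-r^2),\qquad G'=-\beta yv,\qquad y'=\beta(1+v)-3,\qquad a'=b'=0. \tag{9}
$$
We now restore $\lambda=\varepsilon^2$ for HH and $\lambda=\varepsilon$ for JB, and take $h=\varepsilon$.

### The third average

The motion (9) is also periodic. To see this, introduce $s$ by $s'=y$. Since $v=\mathcal A/\tau$,
$$
\frac{dr}{ds}=\tfrac34r(1-r^2),\qquad \frac{d\ln\mathcal A}{ds}=-\beta(r),\qquad \tfrac32<\beta\le\tfrac94 .
$$
These equations have solutions for all real $s$. Along each solution $\beta$ is nonincreasing, and by (8) $v$ decreases strictly from $\infty$ to $0$. The force $\beta(1+v)-3$ thus has negative derivative and falls from $+\infty$ to a negative limit.

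Put $s=0$ at the unique zero of the force, and call the value of $r$ there $r_0$. By (8), each $r_0\in(-1,1)$ labels exactly one solution for each $a$. Write the force as $-d\Phi/ds$ with $\Phi(0)=0$. The potential $\Phi$ is strictly convex and proper, and $L=\frac12y^2+\Phi(s)$ is conserved. Every orbit with $L>0$ is periodic, with some period $\Pi$.

Apart from a null set, phase space is now described by four angles and the four $R$-even variables
$$
I=(r_0,a,b,L)\in(-1,1)\times\mathbb R^2\times(0,\infty).
$$
Measure the last angle from $y=0$ and apply Lemma 1 once more. We obtain (4) with
$$
(\mu_2,\mu_3,\mu_4)=(\varepsilon^2,\varepsilon,\delta),\qquad (w_2,w_3,w_4)=(-\omega\hat\rho,\ \hat\nu,\ 2\pi/\Pi).
$$
A hat denotes the mean over the two slow oscillations.

### Independence of the frequencies

The domain of $I$ is connected and these functions are analytic. It suffices to exclude a linear relation holding on the whole domain.

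Equations (9) are symmetric under $r\mapsto-r$, so $\hat\nu$ and $\Pi$ are even in $r_0$. By (7), the odd part of $\hat\rho$ is a positive constant times the mean of $\gamma ur$. This is nonzero for $r_0\ne0$, because $r$ keeps its sign. Hence $\hat\rho$ cannot appear in a relation, and we need only consider
$$
C_0+C_1\hat\nu+C_2/\Pi=0. \tag{10}
$$

Take $r_0=a=0$, so that $\mathcal A\propto e^{-9s/4}$, and let $L\to\infty$. Call the turning points $s_-<0<s_+$. We need the behavior at both ends.

* As $s\to+\infty$, $d\Phi/ds\to3/4$, so $s_+$ is of order $L$. Thus $\Pi\ge2s_+/\sqrt{2L}\to\infty$.
* In the same limit $\nu$ tends exponentially to a constant $\nu_\infty$. For HH, $\nu=1+O(G)$ and $\mathcal A\sim2\pi G$. For JB, $\mathcal A$ is of order $G^{3/4}$ and $\nu=2\pi v/\mathcal A=O(G^{1/4})$.
* As $s\to-\infty$, $\nu$ stays bounded. The inequalities $v\ge G/2$ and $\mathcal A\le C(1+G)^2$ show that $\Phi$ grows at least exponentially. Thus $|s_-|=O(\ln L)$.

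Convexity gives $L-\Phi(s)\ge L(1-s/s_\pm)$ between $0$ and $s_\pm$. Therefore
$$
\Pi(\hat\nu-\nu_\infty)=2\int_{s_-}^{s_+}\frac{(\nu-\nu_\infty)\,ds}{\sqrt{2(L-\Phi)}}=O\!\left(\frac{\ln L}{\sqrt L}\right)\to0 .
$$
Multiplying (10) by $\Pi$ and taking the limit gives first $C_0+C_1\nu_\infty=0$ and then $C_2=0$.

If $C_1\ne0$, then $\hat\nu$ is constant on the whole domain. But as $L\to0$ it tends to $2\pi/\tau(G_0)$, where $v(G_0)=3/\beta(r_0)-1$. Varying $r_0$ moves $G_0$ through an interval. The analytic function $\tau$ would then be constant, contrary to $\tau\to\infty$. So all the coefficients vanish, and the Criterion applies at every $I_*$.

### The measure and the current

Finitely many of the balls supplied by the Criterion cover a set of Gibbs probability as close to one as we wish. Our changes of variables consist of fixed action-angle maps, near-identity maps, and shears with unit Jacobian. They have bounded Jacobians and change $I$ by $o(1)$. The Gibbs probability of the tori therefore tends to one.

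On a bounded orbit the equation for $\zeta_1$ gives $\overline{\zeta_1^n(p_1^2-1)}=0$. By (1),
$$
\frac{J}{\varepsilon T}=\overline{(\sigma+a)^n}+O(\lambda).
$$
Odd powers of $\sigma$ have zero mean at leading order, since $G$ is even in $\sigma$. So, with errors tending to zero in probability,
$$
\frac{J}{T^{3/2}}=a+o(1)\quad[\text{HH}],\qquad
\frac{J}{T^{7/4}}=a\left(a^2+3\,\widehat{\sigma^2}\right)+o(1)\quad[\text{JB}].
$$
The right-hand sides can be evaluated at the initial point, whose scaled distribution is independent of $T$. Their leading terms vanish only at $a=0$. For HH, $a=(\zeta_1-\zeta_2)/2$ is Gaussian with variance $1/2$. This proves (a).

## VI. Martyna-Klein-Tuckerman Pairs at Low Temperature

Equations (6) have only one slow time scale, so the preceding argument does not apply. Instead we use their two-parameter family of equilibria,
$$
z_*(r,u):\qquad \zeta_1=1,\quad \zeta_2=-1,\quad \xi_1=u-1,\quad \xi_2=1-u. \tag{11}
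$$
Each is fixed by $R$ and describes a steady flow of heat from bath 2 to bath 1.

Let $\alpha_i$ be the deviation of $\zeta_i$. Linearizing in the time $\varepsilon t$ and differentiating once gives
$$
\alpha_{1,2}''\pm(u-1)\alpha_{1,2}'+2\alpha_{1,2}=-\tfrac u2(\alpha_1+\alpha_2).
$$
The nonzero eigenvalues solve $(\Lambda^2+2)^2+u(\Lambda^2+2)-(u-1)^2\Lambda^2=0$. They are $\pm i\nu_1$ and $\pm i\nu_2$, where
$$
\nu_1^2+\nu_2^2=3+3u-u^2,\qquad \nu_1^2\nu_2^2=4+2u. \tag{12}
$$
The discriminant $(3+3u-u^2)^2-8(2+u)$ is concave on $[4/5,7/5]$ and equals $161/625$ at both ends. The frequencies are therefore real, positive, and distinct on that interval. At $u=1$ they are $\sqrt2$ and $\sqrt3$.

The functions $1,\nu_1,\nu_2$ are linearly independent on every subinterval. Otherwise $(\nu_1,\nu_2)$ would trace a line segment. Along it $u=\frac12\nu_1^2\nu_2^2-2$ would be a polynomial of degree two or four in the affine parameter. The first identity in (12) would then equate a polynomial of degree at most two with one of degree at least four.

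In particular, we can choose $u_*\in\mathcal U$ with $\nu_1/\nu_2$ irrational. Near $u_*$ choose analytic eigenvectors $e_j$ for $i\nu_j$, normalized so that $Re_j$ is the complex conjugate of $e_j$. This is possible because the eigenvalues are simple and $R$ anticommutes with the linearized field. Put $h=\sqrt\varepsilon$ and introduce coordinates by
$$
z=z_*(r,u)+2\,\mathrm{Re}(W_1e_1+W_2e_2),\qquad W_j=h\sqrt{I_j}\,e^{i\varphi_j}, \tag{13}
$$
with $I_j$ near one. From now on $r$ and $u$ label the base point. The reversal acts as $\varphi\mapsto-\varphi$.

The nonlinear terms and the higher-order corrections to (6) are both $O(h^2)$. Thus
$$
\varphi_j'=\nu_j(u)+O(h),\qquad I_j'=O(h),\qquad (r,u)'=O(h^2),
$$
and each coefficient in $h$ is a trigonometric polynomial. Lemma 1 gives (4), with $I=(r,u,I_1,I_2)$ and
$$
(\mu_2,\mu_3,\mu_4)=(h^4,h^2,h^2),\qquad (w_2,w_3,w_4)=(-\omega\rho(z_*),\ \nu_1,\ \nu_2).
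$$
By (7), with $\gamma=1$, $w_2$ depends on $r$. The other two functions do not. Hence $1,w_2,w_3,w_4$ are independent, and the Criterion gives a set of tori of positive measure.

On these tori $\zeta_1=1+O(h)$ and the scaled $\overline{p_i^2}$ equal $u+o(1)$. Equation (1) gives $J=T^{3/2}[u+o(1)]$. Taking the ball $B$ small enough that its values of $u$ lie in $\mathcal U$ proves (b).

## VII. Stiff Springs at Any Temperature

Now fix $T$, so that $\varepsilon=\sqrt T$ need not be small. Let $\kappa\to\infty$ and put $h=\omega^{-1/2}$. Only the antisymmetric mode is fast. Write $(Q,P)=(Q_+,P_+)$ and redefine $u=E_-/2$.

Averaging over $\theta_-$ in the time $\omega t$ gives $\dot\theta_-=\omega[1+O(h^4)]$. The other equations, in the original time and up to $O(h^2)$, are
$$
\dot Q=P,\qquad \dot P=-Q-\varepsilon\sigma P,\qquad \dot u=-\varepsilon\sigma u,
$$
$$
\dot\zeta_i=\varepsilon\left(u+\tfrac12P^2-1-\xi_i\zeta_i\right),\qquad \dot\xi_i=\varepsilon(\zeta_i^2-1).
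$$
The symmetry $(q,p)\mapsto(-q,-p)$ makes the averaged $(\dot Q,\dot P)$ odd in $(Q,P)$ to all orders.

The points (11) with $Q=P=0$ are again equilibria. Their frequencies are $\varepsilon\nu_1$, $\varepsilon\nu_2$, and $1$. By the independence proved above, these are rationally independent for all but countably many $u$. Choose such a $u_*\in\mathcal U$.

Use (13) without $r$, together with $P+iQ=h\sqrt{I_3}\,e^{i\varphi_3}$. The reversal reflects $\varphi_3$ about $\pi/2$. Lemma 1 applies as before, now with $I=(u,I_1,I_2,I_3)$.

The third frequency is constant at leading order, so we need its first correction. Since $\sigma$ is odd under $R$,
$$
\sigma=h\sum_{j=1,2}s_j(u)\sqrt{I_j}\,\sin\varphi_j .
$$
The real coefficients $s_1,s_2$ are not both zero. If they were, the coordinate $\sigma$ would vanish identically in the chart (13). The equation for the third angle is
$$
\dot\varphi_3=1+\tfrac12\varepsilon\sigma\sin2\varphi_3+h^2K(u,\varphi_3)+O(h^3)
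$$
for some function $K$. Its term of order $h$ has zero mean.

At order $h^2$, formula (2) has three contributions.

1. The function $K$ contributes a function of $u$ alone.
2. The first-order oscillation of $\varphi_3$ contributes $\sum_j\varepsilon^2s_j^2I_j/[4(\varepsilon^2\nu_j^2-4)]$.
3. The first-order oscillations of $I_j$ and $\varphi_j$, for $j=1,2$, contribute only through their dependence on $\varphi_3$. This dependence comes from the term $P^2/2$ and is proportional to $I_3$.

The averaged frequency is thus $1+h^2[w+O(h)]$, where
$$
w=w^{(0)}(u)+\sum_{j=1,2}\frac{\varepsilon^2s_j^2I_j}{4(\varepsilon^2\nu_j^2-4)}+I_3\,w^{(1)}(u,I_1,I_2).
$$
The denominators are nonzero near $u_*$. Because some $s_j\ne0$, $w$ is not a function of $u$ alone.

In the time $\omega t$, the three frequency ratios are
$$
h^2+h^4[w+o(1)],\qquad h^2[\varepsilon\nu_1+o(1)],\qquad h^2[\varepsilon\nu_2+o(1)].
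$$
They have the form (4), and $1,w,\nu_1,\nu_2$ are independent. The Criterion again supplies a set of tori of positive measure. On them the scaled $\overline{p_i^2}$ equal $u+o(1)$ and $J=T^{3/2}[u+o(1)]$. This proves (c) and completes the proof of the Theorem. ∎

## VIII. Summary

Each of the three thermostats can fail to reach equilibrium with an identical copy of itself. The common cause is a reversal symmetry that exchanges the baths and so permits them to keep opposite mean frictions forever. The Gibbs distribution remains stationary, and its mean current is zero because the two directions of flow are equally likely. Individual orbits keep their direction.

For cold HH and JB pairs this behavior is typical. Tests of the controlled moments cannot reveal it, since $\overline{p_i^2}=T$ and $\overline{p_i^4}=3T^2$ hold exactly on every bounded orbit. For MKT pairs even the kinetic temperature can be wrong, with values anywhere from $0.8T$ to $1.4T$.

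The Theorem disproves the general conclusion of Ref. [6] about the Zeroth Law, but it does not decide the particular case $T=\kappa=1$ simulated there. Our thresholds in $T$ and $\kappa$ are not explicit, and for MKT we show only that the tori have positive probability. Isolated oscillators and pairs of unlike thermostats are not treated here.
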